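\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\Prob}[1]{{\rm (P$_{#1}$)}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dis}{\,{\rm d}s}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\newenvironment{proofof}[1]
 {\par\medskip\noindent{\bf Proof of #1.}~~\ignorespaces}
 {\qed\par\medskip}
\numberwithin{equation}{section}

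\begin{document}

\title{A short proof of the existence of global attractors\\
 for Cahn-Hilliard equations with nonconstant mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Schimperna proved in 2007 that, in three space dimensions, the viscous
and the standard Cahn-Hilliard equation with a nonconstant, nondegenerate
mobility have a compact global attractor in the space of finite energy.
We give a shorter proof. Compactness comes from averaging one convexity
inequality over a small time interval, along which the energy does not
increase. Neither the local regularization estimate of the original proof
nor the energy equality for weak solutions is needed. As a consequence,
the separation assumption on singular potentials can be dropped, and the
logarithmic potential is covered.
\end{abstract}

\vspace{2mm}

{\bf AMS (MOS) subject classification:}\quad 35K55, 35B41, 35B45.

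\section{Introduction}

This note concerns the long time behavior of the system
\begin{equation}\label{CH}
  u_t-\dive\big(b(u)\nabla w\big)=0,\qquad
  w=\epsi u_t-\Delta u+W'(u)+f
\end{equation}
in a smooth bounded domain $\Omega\subset\RR^3$, with homogeneous Neumann
conditions for $u$ and $w$. The system models phase separation in a binary
alloy: $u$ is the order parameter, $w$ the chemical potential, $f$ a given
source and $\epsi\ge0$ a viscosity coefficient. The mobility $b$ is
Lipschitz continuous and lies between two positive constants. The potential
$W$ is convex up to a quadratic term. It is either finite on $\RR$, with no
upper bound on its growth, or {\sl singular}, that is, infinite outside
$[-1,1]$.

Weak solutions of the nonviscous equation were constructed by Barrett and
Blowey \cite{BB}. In two dimensions they are unique and regularize, under a
further smoothness assumption on $b$ \cite{CGGG}. In three dimensions
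neither property is known. Schimperna \cite{S} showed that a global
attractor exists nonetheless. He used the generalized semiflows of Ball
\cite{Ba}, in the form of Rossi, Segatti and Stefanelli \cite{RSS1}, and
worked with the {\sl limiting}\/ solutions, those reached by a regularization
of \eqref{CH}. To our knowledge, his is the only proof of this result so far.
We reprove it, with three simplifications.
\begin{enumerate}
\item
The main work in \cite{S} is to show that solutions return to a compact set
for time intervals of a fixed length. This takes the time derivative of the
system, an $H^2$ estimate of $w$, a superlinear differential inequality and
a selection of good intervals. It also restricts singular potentials to a
``separating'' class. The energy equality then yields strong convergence of
$\nabla w$ along sequences of solutions, and finally convergence of the
energy $\calE$. We replace all this by one observation. Let solutions $u_k$
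converge weakly to $u$, and take $\epsi=0$ for simplicity. For $s<t$,
monotonicity in time and convexity give
\[
  \calE(u_k(t))\le\calE(u_k(s))\le\calE(u(t))
   +\io w_k(s)\big(u_k(s)-u(t)\big)
   +\frac\lambda2\io|u_k(s)-u(t)|^2 .
\]
Average over $s\in(t-h,t)$ and let $k\to\infty$. The first integral
contributes at most
$\|w\|_{L^2(t-h,t;H^1)}\|u_t\|_{L^2(t-h,t;(H^1)')}$, and both errors vanish
with $h$. Hence the energies converge at every $t>0$.
\item
The same convexity inequality, with a constant in place of $u(t)$, gives
both dissipativity and the control of the mean value of $w$.
\item
One compactness lemma applies to approximate and exact solutions alike. It
yields the existence of solutions, the semiflow properties and the
attractor, with no appeal to an abstract theorem on attractors.
\end{enumerate}

Several ingredients are known. Ball \cite{Ba} used monotonicity of the
energy to pass from convergence at almost all times to convergence at all
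positive times for the Navier-Stokes system, assuming that weak solutions
are continuous. Related compactness results for energy solutions of gradient
flows \cite{RSS2}, and for a Cahn-Hilliard equation whose mobility depends
on $w$ \cite{GMRS}, go through a chain rule and an energy identity. The
averaging above makes that step unnecessary, although it is close in spirit
to the proofs of the chain rule for convex functionals. Grasselli and
Poiatti \cite{GP} obtained precompactness in $H^1$ of a single trajectory,
for $\epsi=0$ and singular $W$, from an energy inequality alone. The control
of the mean value in point~2 is a variant of an argument of \cite{KNP}.
From \cite{S} we take the setting, the diagonal choice of approximations in
the proof of Theorem~\ref{teosemi}, and the $H^2$ estimate at the end of the
proof of Theorem~\ref{teoattra}. No result of \cite{S} is used in proving
these theorems. The entropy solutions of \cite[Sec.~4]{S} are a separate
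topic, which we do not treat.

Section~\ref{secmain} contains the assumptions and all statements, and
Section~\ref{secproofs} the proofs.

\section{Notations and main results}\label{secmain}

We write $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$, and $V:=H^1(\Omega)\subset H\subset V'$. The mean value of $v$
is $v_\Omega$. The operators $B,B_u:V\to V'$ are given by
\[
  \langle Bv,z\rangle=\io\nabla v\cdot\nabla z,\qquad
  \langle B_uv,z\rangle=\io b(u)\nabla v\cdot\nabla z .
\]
By elliptic regularity, $D(B):=\{v\in V:Bv\in H\}$ consists of the functions
of $H^2(\Omega)$ with zero normal derivative, and $\|v\|+\|Bv\|$ is
equivalent to the $H^2$-norm on it.

Throughout the paper $\epsi\ge0$ is fixed and, for some
$\alpha,\mu,\lambda>0$ and $c_W\ge0$,
\begin{gather}
  b\in W^{1,\infty}(\RR),\qquad \alpha\le b\le\mu,\qquad f\in H,\label{hpb}\\
  W\in C^2(I),\qquad W'(0)=0,\qquad W(r)\ge3\lambda r^2-c_W,\qquad
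   W''\ge-\lambda,\label{hpW}\\
  \text{either }I=\RR,\qquad\text{or }I=(-1,1)\text{ and }
   \lim_{|r|\to1}W'(r)r=+\infty.\label{hpI}
\end{gather}
In the second case $W$ is extended by its limits, finite or not, at $\pm1$,
and by $+\infty$ outside $[-1,1]$. In both cases $\beta:=W'+\lambda\Id$ is
maximal monotone. For one assertion only we shall need the growth condition
\begin{equation}\label{grow}
  I=\RR,\qquad W''(r)\le K_W(1+|r|^{p-2})\quad\text{for some }p\in[2,6].
\end{equation}
The energy and the associated spaces are
\begin{gather*}
  \calE(v):=\io\Big(\frac{|\nabla v|^2}2+W(v)+fv\Big),\\
  \calV:=\{v\in V:W(v)\in L^1(\Omega)\},\qquad
  \calW:=\{v\in D(B):\beta(v)\in H\}.
\end{gather*}
The distance is $\|v-z\|_V+\|W(v)-W(z)\|_{L^1(\Omega)}$ in
$\calV$,\footnote{The formula printed in \cite{S} has the norm of $H$ in the
first term; Lemma~2.1 there shows that the norm of $V$ is meant.} and
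$\|v-z\|_{H^2(\Omega)}+\|\beta(v)-\beta(z)\|$ in $\calW$. We fix $m>0$ with
$[-m,m]\subset I$, and $\delta>0$ with $[-m-2\delta,m+2\delta]\subset I$.
The subsets of $\calV$ and $\calW$ where $|v_\Omega|\le m$ are called
$\calV_m$ and $\calW_m$.

The potential is regularized in the usual way \cite[Chap.~II]{Br}. Let
$J_n:=(\Id+\beta/n)^{-1}$ and $\beta_n:=n(\Id-J_n)=\beta\circ J_n$, and
define $W_n$ by
\[
  W_n(r)+\frac\lambda2r^2
  =\min_{s\in\RR}\Big\{W(s)+\frac\lambda2s^2+\frac n2(r-s)^2\Big\}.
\]
Then $W_n'=\beta_n-\lambda\Id$ is $C^1$ and globally Lipschitz,
$W_n''\ge-\lambda$, and $W_n\nearrow W$. We only consider $n\ge18\lambda$,
for which \eqref{hpW} gives $W_n(r)\ge2\lambda r^2-c_W$. We also allow
$n=\infty$, meaning $W_\infty=W$, $\beta_\infty=\beta$, $J_\infty=\Id$.
The energy $\calE_n$ with potential $W_n$ satisfies
\begin{equation}\label{coerc}
  \frac12\|\nabla v\|^2+\frac{3\lambda}2\|v\|^2-c\le\calE_n(v)\le\calE(v)
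  \qquad\forall\,v\in V,
\end{equation}
with $c$ independent of $n$. In particular, a subset of $\calV$ is bounded
exactly when $\calE$ is bounded on it. Clearly $\calE$ is continuous on
$\calV$.

\begin{lemm}\label{lemconv}
Let $v_k\to v$ weakly in $V$ and $n_k\to\infty$ (the value $\infty$ being
allowed). Then $\calE(v)\le\liminf\calE_{n_k}(v_k)$. If $v_k,v\in\calV$ and
$\calE(v_k)\to\calE(v)$, then $v_k\to v$ in $\calV$.
\end{lemm}

Exact and approximate solutions are covered by one definition.

\begin{defi}\label{defsol}
Let $n\le\infty$ and $\eta\ge0$. An\/ {\rm energy solution} of
\Prob{n,\eta} is a function $u$ such that, for some $w$ and all $T>0$,
\begin{equation}\label{rego}
\begin{gathered}
  u\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\qquad
   \eta^{1/2}u\in H^1(0,T;H),\\
  W_n'(u)\in L^2(0,T;H),\qquad w\in L^2(0,T;V),
\end{gathered}
\end{equation}
and, in $V'$ and almost everywhere in time,
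\begin{equation}\label{eqn}
  u_t+B_uw=0,\qquad w=\eta u_t+Bu+W_n'(u)+f.
\end{equation}
It is\/ {\rm dissipative} if $\calE_n(u(0))<\infty$ and, for all
$0\le s\le t$,
\begin{equation}\label{EI}
  \calE_n(u(t))+\int_s^t\calD\le\calE_n(u(s)),\qquad
  \calD:=\io b(u)|\nabla w|^2+\eta\|u_t\|^2.
\end{equation}
It is\/ {\rm regular} if $n<\infty$, $\eta>0$ and, for all $T>0$,
\begin{equation}\label{YT}
  u\in H^2(0,T;H)\cap W^{1,\infty}(0,T;V)\cap H^1(0,T;H^2(\Omega)).
\end{equation}
Problem \Prob{\infty,\epsi}, which is \eqref{CH}, is denoted by \Prob{\epsi}.
\end{defi}

The mean value $u_\Omega$ of an energy solution is constant in time, as one
sees by testing the first equation with $1$. Moreover $u$ is continuous with
values in $H$, because the embedding
\begin{equation}\label{AL}
  H^1(0,T;V')\cap L^\infty(0,T;V)\subset C([0,T];H)
\end{equation}
holds and is compact \cite[Cor.~4]{Si}.

\begin{lemm}\label{lemreg}
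Let $n<\infty$ and $\eta>0$. The regular solutions of \Prob{n,\eta} are
dissipative, and their initial values are dense in $V$.
\end{lemm}

\begin{lemm}\label{lemest}
There are $\kappa,C_0>0$ with the following property. Let $u$ be a
dissipative solution of \Prob{n,\eta} with $\eta\le\epsi+1$,
$|u_\Omega|\le m+\delta$ and $\calE_n(u(0))\le R$. Then
\begin{equation}\label{diss}
  \calE_n(u(t))\le\frac R{1+\kappa t}+C_0\qquad\forall\,t\ge0,
\end{equation}
and the norms in \eqref{rego} are bounded in terms of $R$ and $T$, uniformly
in $n$ and $\eta$.
\end{lemm}

We say that solutions $u_k$ of \Prob{n_k,\epsi_k} {\sl converge weakly}\/ to
$u$ if, for all $T>0$,
\begin{itemize}
\item $u_k\to u$ weakly in $H^1(0,T;V')\cap L^2(0,T;H^2(\Omega))$ and weakly
star in $L^\infty(0,T;V)$;
\item $u_k\to u$ weakly in $H^1(0,T;H)$, in case $\epsi>0$;
\item $W_{n_k}'(u_k)\to W'(u)$ weakly in $L^2(0,T;H)$.
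\end{itemize}
By \eqref{AL}, this implies
\begin{equation}\label{unif}
  u_k\to u\quad\text{in }C([0,T];H)\qquad\forall\,T>0.
\end{equation}
The next lemma is the core of the paper.

\begin{lemm}\label{lemcomp}
Let $u_k$ be dissipative solutions of \Prob{n_k,\epsi_k}, where
$n_k\to\infty$ (the value $\infty$ being allowed) and $\epsi_k\to\epsi$.
Suppose that $\limsup|(u_k)_\Omega|\le m$ and
$\sup\calE_{n_k}(u_k(0))<\infty$. Then a subsequence converges weakly to an
energy solution $u:[0,\infty)\to\calV_m$ of \Prob{\epsi}, and
\begin{equation}\label{enconv}
  \calE_{n_k}(u_k(t))\to\calE(u(t))\qquad\forall\,t>0.
\end{equation}
The limit satisfies \eqref{EI} for $0<s\le t$. It is dissipative if
\begin{equation}\label{prep}
  \limsup_{k\to\infty}\calE_{n_k}(u_k(0))\le\calE(u(0)).
\end{equation}
\end{lemm}

We now recall the objects studied in \cite{S}.

\begin{defi}\label{deflim}
An energy solution $u$ of \Prob{\epsi} with $u(0)\in\calV_m$ is\/
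{\rm limiting} if it has an\/ {\rm approximating sequence}, that is, a
sequence of regular solutions $u_k$ of \Prob{n_k,\epsi_k} which converges
weakly to $u$ and satisfies \eqref{prep}. Here $n_k\nearrow\infty$, while
$\epsi_k=\epsi$ if $\epsi>0$ and $(0,1)\ni\epsi_k\to0$ if $\epsi=0$. The set
of limiting solutions is denoted by $\calS_\epsi$.
\end{defi}

\begin{defi}\label{defsemi}
A family $\calS$ of maps $[0,\infty)\to\calV_m$ is a\/
{\rm limiting semiflow} if:
\begin{enumerate}
\item[{\rm (H1)}] each point of $\calV_m$ is the initial value of some
$u\in\calS$;
\item[{\rm (H2)}] $u(\cdot+\tau)\in\calS$ whenever $u\in\calS$ and
$\tau\ge0$;
\item[{\rm (H4)}] if $u_k\in\calS$ and $u_k(0)$ converges in $\calV_m$, then
there are $u\in\calS$ and a subsequence such that $u_k(t)\to u(t)$ in
$\calV$ for all $t\ge0$.
\end{enumerate}
A\/ {\rm complete orbit} is a map $u:\RR\to\calV_m$ such that
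$u(\cdot+\tau)|_{[0,\infty)}\in\calS$ for all $\tau\in\RR$. A\/
{\rm global attractor} is a compact set $\calA\subset\calV_m$ with two
properties. It is\/ {\rm quasi-invariant}: each of its points lies on a
complete orbit contained in $\calA$. And it attracts every bounded set
$K\subset\calV_m$:
\[
  \lim_{t\to\infty}\,
  \sup\big\{\dist_{\calV}(u(t),\calA):u\in\calS,\ u(0)\in K\big\}=0.
\]
\end{defi}

\begin{teor}\label{teosemi}
Assume \eqref{hpb}--\eqref{hpI} and let $\epsi\ge0$. Then $\calS_\epsi$ is a
limiting semiflow on $\calV_m$, and its elements are dissipative. Moreover,
every sequence in $\calS_\epsi$ with bounded initial values has a
subsequence converging in $\calV$, at every $t>0$, to a function $u$ such
that $u(\cdot+\tau)\in\calS_\epsi$ for all $\tau>0$.
\end{teor}

\begin{teor}\label{teoattra}
Assume \eqref{hpb}--\eqref{hpI} and let $\epsi\ge0$. Then $\calS_\epsi$ has
a unique global attractor $\calA_\epsi$. If $\epsi>0$ and \eqref{grow}
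holds, then $\calA_\epsi$ is a bounded subset of $\calW_m$.
\end{teor}

\begin{osse}
These statements contain Theorems~2.13 and~2.15 of \cite{S}, where the bound
in $\calW_m$ also concerns the viscous attractor. There, a singular
potential must in addition be separating. Here every singular potential is
admitted, including
$W(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-\frac\lambda2r^2$.
\end{osse}

\section{Proofs}\label{secproofs}

The letter $c$ denotes positive constants that may depend on $\Omega$, $b$,
$W$, $f$, $m$ and $\epsi$, but not on $n$, $\eta$, time or the solution.
For an energy solution of \Prob{n,\eta} we put
\[
  \xi:=w-\eta u_t=Bu+W_n'(u)+f\in L^2(0,T;H).
\]
Since $r\mapsto W_n(r)+\lambda r^2/2$ is convex, for almost every $s$ we have
\begin{equation}\label{key}
  \calE_n(u(s))\le\calE_n(v)+\big(\xi(s),u(s)-v\big)
   +\frac\lambda2\|u(s)-v\|^2\qquad\forall\,v\in V.
\end{equation}

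\begin{proofof}{Lemma~\ref{lemconv}}
We have $v_k\to v$ in $H$. For fixed $n<\infty$, the function $W_n$ is
continuous with quadratic growth, so
$\calE_n(v)\le\liminf\calE_n(v_k)\le\liminf\calE_{n_k}(v_k)$. Letting
$n\to\infty$ gives the first claim, by monotone convergence.

Both $\frac12\|\nabla\cdot\|^2$ and, by Fatou's lemma, $\io W(\cdot)$ are
lower semicontinuous along the sequence. If $\calE(v_k)\to\calE(v)<\infty$,
their sum converges, so each of them does. Hence $v_k\to v$ in $V$. The
functions $W(v_k)$ are bounded below, tend to $W(v)$ in measure and have
converging integrals. By Scheff\'e's lemma they converge in $L^1(\Omega)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lemreg}}
A regular solution belongs to $H^1(0,T;V)$, and $\calE_n$ is $C^1$ on $V$.
Thus $\ddt\calE_n(u)=(\xi,u_t)=-\calD$, which gives \eqref{EI}.

To construct regular solutions, we write \eqref{eqn} as a semilinear heat
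equation. Let $A:=(B+\Id)/\eta$ and
$X:=D(A^{7/8})\subset H^{7/4}(\Omega)\subset V\cap L^\infty(\Omega)$. For
$v\in X$, the Lax-Milgram lemma defines $w[v]\in V$ by
$(\Id+\eta B_v)w[v]=Bv+W_n'(v)+f$. With $C$ depending on $n$ and $\eta$,
\[
  \|w[v]\|_V\le C(1+\|v\|_V),\qquad
  \|w[v]-w[z]\|_V\le C\|v-z\|_V+C\|v-z\|_{L^\infty(\Omega)}\|w[z]\|_V.
\]
So $F(v):=(w[v]+v-W_n'(v)-f)/\eta$ maps $X$ to $H$, is Lipschitz on bounded
sets and grows at most linearly. For such an $F$, a positive definite
self-adjoint $A$ and any $u_0\in X$, the problem
\[
  u_t+Au=F(u),\qquad u(0)=u_0
\]
has a solution $u\in C([0,\infty);X)\cap C^1((0,\infty);X)$ with
$u(t)\in D(A)$ for $t>0$ \cite[Thm.~3.3.3, Cor.~3.3.5, Thm.~3.5.2]{He}. It
solves \eqref{eqn} with $w=w[u]$.

Let $0<\tau<T$. Then $F(u)$ is Lipschitz from $[\tau,T]$ to $H$. Hence
$z:=u_t$ solves $z_t+Az=(F(u))_t\in L^2(\tau,T;H)$ with $z(\tau)\in V$, and
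the linear theory gives $z\in H^1(\tau,T;H)\cap L^2(\tau,T;D(B))$. Thus
$u(\cdot+\tau)$ is regular. Finally, $u(\tau)\to u_0$ in $V$ as $\tau\to0$,
and $X$ is dense in $V$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lemest}}
In \eqref{key} take the constant $v=u_\Omega\pm\delta$, the sign being that
of $w_\Omega(s)$. It lies in a fixed compact subset of $I$, so
$\calE_n(v)\le c$. We have $\xi_\Omega=w_\Omega$ and, by Poincar\'e's
inequality, $\|\xi-w_\Omega\|\le c\calD^{1/2}$. Since
$(\xi,u-v)=(\xi-w_\Omega,u)-\delta|\Omega||w_\Omega|$ and
$\|u-v\|^2\le\|u\|^2+c$, we obtain
\begin{equation}\label{both}
  \calE_n(u)+\delta|\Omega||w_\Omega|
  \le c+c\calD^{1/2}\|u\|+\frac\lambda2\|u\|^2.
\end{equation}
By Young's inequality and \eqref{coerc}, the right hand side is at most
$c+c\calD+\frac12\calE_n(u)$. Thus $\kappa\calE_n(u)\le\calD+c$ for some
$\kappa>0$. Using \eqref{EI} twice,
\[
  \kappa t\,\calE_n(u(t))\le\kappa\int_0^t\calE_n(u(s))\dis
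  \le R-\calE_n(u(t))+ct,
\]
which gives \eqref{diss} with $C_0=c/\kappa$.

Next, \eqref{EI} and \eqref{coerc} bound $\|u(t)\|_V$ for all $t$, and also
$\int_0^\infty\calD$. This controls $\nabla w$ and $\eta^{1/2}u_t$ in
$L^2(0,T;H)$, and $u_t=-B_uw$ in $L^2(0,T;V')$. Then \eqref{both} controls
$w_\Omega$ in $L^2(0,T)$, and hence $w$ in $L^2(0,T;V)$. Finally,
$(Bu,\beta_n(u))=\io\beta_n'(u)|\nabla u|^2\ge0$ for $n<\infty$, and
$(Bu,\beta(u))\ge0$ follows by dominated convergence when $\beta(u)\in H$.
Therefore
\[
  \|Bu\|^2+\|\beta_n(u)\|^2\le\|Bu+\beta_n(u)\|^2=\|\xi-f+\lambda u\|^2,
\]
which bounds the two remaining norms.
\end{proofof}

\begin{proofof}{Lemma~\ref{lemcomp}}
By Lemma~\ref{lemest} and a diagonal extraction, we may assume that $u_k$,
$w_k$ and $W_{n_k}'(u_k)$ converge weakly, or weakly star, in the spaces of
\eqref{rego} for all $T$. Call the first two limits $u$ and $w$. Then
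\eqref{unif} holds. Also $\xi_k\to\xi:=w-\epsi u_t$ weakly in $L^2(0,T;H)$;
if $\epsi=0$, this is because $\epsi_k^{1/2}u_{k,t}$ is bounded there.

The functions $\beta_{n_k}(u_k)=\beta(J_{n_k}u_k)$ are bounded in
$L^2(0,T;H)$, so $J_{n_k}u_k=u_k-\beta_{n_k}(u_k)/n_k\to u$ strongly in that
space. The graph of a maximal monotone operator is strongly-weakly closed
\cite[Prop.~2.5]{Br}, so the weak limit of $\beta_{n_k}(u_k)$ is $\beta(u)$.
Moreover $b(u_k)\to b(u)$ boundedly and in measure, whence
\begin{equation}\label{flux}
  b(u_k)^\theta\nabla w_k\to b(u)^\theta\nabla w
  \quad\text{weakly in }L^2(0,T;H),\qquad\theta=1,\tfrac12.
\end{equation}
The case $\theta=1$ shows that $u$ solves \Prob{\epsi}. For every $t\ge0$ we
have $u_k(t)\to u(t)$ weakly in $V$, so Lemma~\ref{lemconv} gives
\begin{equation}\label{liminf}
  \calE(u(t))\le\liminf_{k\to\infty}\calE_{n_k}(u_k(t))<\infty.
\end{equation}
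In particular $u(t)\in\calV_m$.

For the opposite inequality, fix $0<h<t$ and set $\Lambda:=(t-h,t)$. By
\eqref{EI}, and by \eqref{key} with $v=u(t)$, for almost every
$s\in\Lambda$ we have
\[
  \calE_{n_k}(u_k(t))\le\calE_{n_k}(u_k(s))
  \le\calE(u(t))+\big(\xi_k(s),u_k(s)-u(t)\big)
   +\frac\lambda2\|u_k(s)-u(t)\|^2.
\]
Average over $\Lambda$. Since $\xi_k$ converges weakly and $u_k$ strongly,
\[
  \limsup_{k\to\infty}\calE_{n_k}(u_k(t))-\calE(u(t))
  \le\frac1h\int_\Lambda\Big[\big(w(s)-\epsi u_t(s),u(s)-u(t)\big)
   +\frac\lambda2\|u(s)-u(t)\|^2\Big]\dis.
\]
Now $\|u(s)-u(t)\|_{V'}\le h^{1/2}\|u_t\|_{L^2(\Lambda;V')}$ for
$s\in\Lambda$, and the same holds with $H$ in place of $V'$ if $\epsi>0$.
By the Cauchy-Schwarz inequality, the right hand side above is at most
\[
  \|w\|_{L^2(\Lambda;V)}\|u_t\|_{L^2(\Lambda;V')}
  +\epsi\|u_t\|_{L^2(\Lambda;H)}^2
  +\frac\lambda2\sup_{s\in\Lambda}\|u(s)-u(t)\|^2,
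\]
where the middle term is absent if $\epsi=0$. This tends to $0$ with $h$,
which proves \eqref{enconv}.

Finally, \eqref{flux} with $\theta=\frac12$ and the weak lower
semicontinuity of norms give
\begin{equation}\label{lscD}
  \int_s^t\calD\le\liminf_{k\to\infty}\int_s^t\calD_k.
\end{equation}
So \eqref{EI} passes to the limit. On its left we use \eqref{liminf} and
\eqref{lscD}. On its right we use \eqref{enconv} if $s>0$, and \eqref{prep}
if $s=0$.
\end{proofof}

\begin{osse}
The doubt whether \eqref{lscD} holds is given in \cite[Remark~3.1]{S} as the
main reason for the local regularization argument. The inequality is a
simple case of Ioffe's semicontinuity theorem \cite{Io}.
\end{osse}

\begin{proofof}{Theorem~\ref{teosemi}}
By Lemmas~\ref{lemreg} and~\ref{lemcomp}, limiting solutions are
dissipative and take values in $\calV_m$. Furthermore, \eqref{unif} may
replace weak convergence in Definition~\ref{deflim}, since
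Lemma~\ref{lemcomp} restores the latter along a subsequence.

(H1). Let $u_0\in\calV_m$, and choose $\epsi_k$ as in
Definition~\ref{deflim}. Each $\calE_k$ is continuous on $V$, and
$\calE_k\le\calE$. So Lemma~\ref{lemreg} provides regular solutions $u_k$ of
\Prob{k,\epsi_k} with $\|u_k(0)-u_0\|_V\le1/k$ and
$\calE_k(u_k(0))\le\calE(u_0)+1/k$. By Lemma~\ref{lemcomp}, a subsequence
approximates a limiting solution starting from $u_0$.

(H2). Let $(u_k)$ approximate $u\in\calS_\epsi$ and let $\tau>0$. Along a
subsequence, \eqref{enconv} holds at $t=\tau$. This is condition
\eqref{prep} for $u_k(\cdot+\tau)$, so these functions approximate
$u(\cdot+\tau)$.

(H4) and the last assertion. Let $u_k\in\calS_\epsi$ have bounded initial
values. Apply Lemma~\ref{lemcomp} with $n_k=\infty$ and $\epsi_k=\epsi$, and
then Lemma~\ref{lemconv}. A subsequence converges to some $u$ in the sense
of \eqref{unif}, and in $\calV$ at every $t>0$. Suppose that also
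$u_k(0)\to u(0)$ in $\calV$. From an approximating sequence of $u_k$ pick a
term $v_k$, solving \Prob{\nu_k,\eta_k}, so far along that
$\nu_k>\nu_{k-1}$ and
\[
  |\eta_k-\epsi|\le\frac1k,\qquad
  \|v_k-u_k\|_{C([0,k];H)}\le\frac1k,\qquad
  \calE_{\nu_k}(v_k(0))\le\calE(u_k(0))+\frac1k.
\]
Then $(v_k)$ satisfies \eqref{unif} and \eqref{prep}, so $u\in\calS_\epsi$.
This proves (H4). If the initial values are only bounded, the same argument
applied to $u_k(\cdot+\tau)$ gives $u(\cdot+\tau)\in\calS_\epsi$ for every
$\tau>0$.
\end{proofof}

\begin{proofof}{Theorem~\ref{teoattra}}
Let $\calA_\epsi$ be the union of all complete orbits along which
$\calE\le C_0$. This set is quasi-invariant by construction. We claim that
\begin{equation}\label{claim}
\begin{gathered}
  \text{if $u_k\in\calS_\epsi$, $\sup_k\calE(u_k(0))<\infty$ and
   $t_k\to\infty$, then}\\
  \text{a subsequence of $u_k(t_k)$ converges in $\calV$ to a point of
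   $\calA_\epsi$.}
\end{gathered}
\end{equation}
Indeed, for each $N=1,2,\dots$ the functions $u_k(\cdot+t_k-N)$, with $k$
large, belong to $\calS_\epsi$ and have bounded initial energies. By
Theorem~\ref{teosemi} and a diagonal extraction, $u_k(t_k+t)\to u(t)$ in
$\calV$ for all $t\in\RR$, where $u$ is a complete orbit. By \eqref{diss},
$\calE(u(t))\le C_0$ for all $t$, so $u(0)\in\calA_\epsi$.

By \eqref{claim} and (H1), $\calA_\epsi$ is nonempty. It attracts bounded
sets, since a failure of attraction would give a sequence contradicting
\eqref{claim}. It is compact, since any sequence in $\calA_\epsi$ has the
form $u_k(k)$ with $u_k\in\calS_\epsi$ and $\calE(u_k(0))\le C_0$. If
$\calA'$ is another global attractor, then for every $t>0$ each of its
points is $u(t)$ for some $u\in\calS_\epsi$ with $u(0)\in\calA'$. As
$\calA_\epsi$ is closed and attracts $\calA'$, we get
$\calA'\subset\calA_\epsi$. The opposite inclusion follows by symmetry.

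Let now $\epsi>0$ and assume \eqref{grow}. Write $a\in\calA_\epsi$ as
$a=u(1)$, with $u\in\calS_\epsi$ and $\calE(u(0))\le C_0$. Let $v$, solving
\Prob{n,\epsi} with chemical potential $w$, be a term of an approximating
sequence of $u$. Far enough along the sequence, Lemma~\ref{lemest} applies
with $R=C_0+1$. Setting $y:=1+\|Bv+f\|^2$, we thus have
\[
  \sup_{[0,1]}\|v\|_V+\int_0^1\big(\|\nabla w\|^2+y\big)\le c.
\]
Since $0\le J_n'\le1$ and $J_n0=0$, condition \eqref{grow} gives
$|W_n''(r)|\le c(1+r^4)$. By Agmon's inequality
$\|v\|_{L^\infty(\Omega)}^2\le c\|v\|_V\|v\|_{H^2(\Omega)}$, it follows that
$\|W_n''(v)\nabla v\|\le cy$. Test the second equation in \eqref{eqn} by
$Bv_t$, which \eqref{YT} allows:
\[
  \frac12y'=\big(\nabla w-W_n''(v)\nabla v,\nabla v_t\big)
   -\epsi\|\nabla v_t\|^2\le c\big(\|\nabla w\|^2+y^2\big).
\]
Hence $(\log y)'\le c(\|\nabla w\|^2+y)$, and so
$\log y(1)\le\log y(s)+c\le y(s)+c$ for $0<s<1$. Integration in $s$ gives
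$y(1)\le c$. Along the approximating sequence, $v(1)$ is therefore bounded
in $D(B)$ and tends to $a$ in $H$. We conclude that $a\in D(B)$ and
$\|a\|_{H^2(\Omega)}\le c$. As $H^2(\Omega)\subset L^\infty(\Omega)$, also
$\|\beta(a)\|\le c$.
\end{proofof}

\begin{osse}
The existence of an attractor does not require a restriction to limiting
solutions. Let $\calG_\epsi\supset\calS_\epsi$ be the family of all
dissipative solutions of \Prob{\epsi} starting in $\calV_m$. It satisfies
(H1) and (H2). Property (H4) and the last assertion of
Theorem~\ref{teosemi} hold for it by Lemmas~\ref{lemcomp}
and~\ref{lemconv}. So the first part of the preceding proof gives a global
attractor for $\calG_\epsi$ as well. This attractor is fully invariant,
because $\calG_\epsi$ is closed under concatenation: a solution starting on
the attractor can be extended backwards to a complete orbit with
$\calE\le C_0$. By the energy equality \cite[Lemma~2.4]{S}, which we use
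only in this sentence, $\calG_\epsi$ consists of all energy solutions
starting in $\calV_m$.
\end{osse}

\end{document}
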